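\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\title{Equal sums of reciprocals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the solutions of $1/x_1+\dots+1/x_r=1/y_1+\dots+1/y_r$ in positive integers
up to $N$. For every $r\ge2$, we prove that the number of non-trivial solutions has exact
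order $N^{r-1}(\log N)^7$, which gives the true size of the error term in an asymptotic
formula of Konyagin and Korolev. We also prove Konyagin's conjecture that there are
$N^{\lfloor 2r/3\rfloor+o(1)}$ irreducible solutions whenever $r\not\equiv1\pmod 3$, with
an asymptotic formula when $3$ divides $r$. For $r\equiv1\pmod 3$, our bound exceeds the
conjectured one by a factor $N^{1/2}$.

These results come from a new estimate for vanishing sums of $k$ reciprocals without
vanishing subsums. To prove it, we attach a weighted hypergraph to each solution and reveal
the variables in a greedy order determined by this hypergraph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background: the symmetric equation with reciprocals}
Fix $r\ge2$ and let $I_r(N)$ be the number of solutions of
\begin{equation}\label{eq:sym}
\frac1{x_1}+\dots+\frac1{x_r}=\frac1{y_1}+\dots+\frac1{y_r}
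\end{equation}
in positive integers at most $N$. This quantity governs the moments of very short
Kloosterman sums. Indeed, if $p>rN^{2r-1}$ is prime and $\bar x$ is the inverse of $x$
modulo $p$, then
\[
\frac1p\sum_{a=1}^p\Big|\sum_{x\le N}e^{2\pi i a\bar x/p}\Big|^{2r}=I_r(N).
\]
The bound $I_r(N)\ll N^{r+\eps}$ is due to Karatsuba \cite{Kar} and is a standard tool in
that subject; see for instance \cite{BG}.

A solution is \emph{trivial} if the $y_i$ are a permutation of the $x_i$. There are
$r!N^r+O(N^{r-1})$ trivial solutions, and we write $F_r(N)$ for the number of the others.
At the opposite extreme, a solution is \emph{irreducible} if $x_i\ne y_j$ for all $i$ and
$j$. We write $J_r(N)$ for the number of irreducible solutions.

Konyagin and Korolev \cite{KK1,KK2} proved that almost all solutions are trivial. They
obtained bounds of the form $N^{r-\delta+\eps}$ for $F_r(N)$ and $J_r(N)$, with $\delta$
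of size about $1/4$. The obvious constructions give far fewer solutions. Dilating one
identity with four terms and pairing off the other variables shows that
$F_r(N)\gg N^{r-1}$. Dilating several identities with three or four terms independently
shows that $J_r(N)\gg N^{\lfloor2r/3\rfloor}$. Konyagin raised the problem of closing these
gaps in the problem sessions recorded in \cite{CANT}, where he conjectured that
\begin{equation}\label{eq:conj}
J_r(N)\le N^{\lfloor 2r/3\rfloor+o(1)}.
\end{equation}

For $r=2$, equation \eqref{eq:sym} defines Cayley's cubic surface, and the answer follows
from work of Heath-Brown \cite{HB}; an asymptotic formula for the rational points of this
surface appears in a recent preprint of Zhao \cite{Zhao}. For larger $r$, to our knowledge,
the growth exponents of $F_r(N)$ and $J_r(N)$ had not been determined in any case.

\subsection{Overview of our results}
Our first theorem finds the order of $F_r(N)$ for every $r$.

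\begin{theorem}\label{thm:F}
For each fixed $r\ge2$, we have
\[
F_r(N)=\frac{r(r-1)\,r!}{4}\,N^{r-2}J_2(N)+O\big(N^{r-1}(\log N)^2\big).
\]
Consequently, for large $N$,
\[
I_r(N)-r!\,N^r\asymp F_r(N)\asymp N^{r-1}(\log N)^7 .
\]
\end{theorem}

The second one proves \eqref{eq:conj} for two of the three residue classes of $r$ modulo $3$.

\begin{theorem}\label{thm:J}
Fix $r\ge2$ and $\eps>0$, and let $N$ be large.
\begin{enumerate}
\item If $r\not\equiv1\pmod3$, then
$N^{\lfloor2r/3\rfloor}\ll J_r(N)\ll N^{\lfloor2r/3\rfloor+\eps}$.
\item If $r=3m$, then
\[
J_r(N)=\Big(\frac{(3m)!}{2^m\,m!}\Big)^2\Big(\frac{6\log2}{\pi^2}\,N\log N\Big)^{2m}
\Big(1+O\Big(\frac1{\log N}\Big)\Big).
\]
\item If $r\equiv1\pmod3$, then
$N^{\lfloor2r/3\rfloor}\ll J_r(N)\ll N^{\lfloor2r/3\rfloor+1/2+\eps}$.
\end{enumerate}
\end{theorem}

Both theorems are deduced from a bound for the equation
\begin{equation}\label{eq:k}
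\frac1{x_1}+\dots+\frac1{x_k}=0,\qquad x_i\in\mathbb Z,\quad 0<|x_i|\le N.
\end{equation}
A solution of \eqref{eq:k} is \emph{non-degenerate} if no non-empty proper subsum vanishes.
Let $D_k(N)$ be the number of non-degenerate solutions, and set
\[
\theta_3=\theta_4=1,\qquad\theta_5=\frac32,\qquad\theta_6=\frac95,\qquad
\theta_k=\frac{k-1}3\quad(k\ge7).
\]

\begin{theorem}\label{thm:D}
For each fixed $k\ge3$ and $\eps>0$, we have $D_k(N)\ll N^{\theta_k+\eps}$.
\end{theorem}

The case $k=3$ is elementary and the case $k=4$ is due to Heath-Brown, so the new content
is the range $k\ge5$. For odd $k$, a theorem of Bloom and Kuperberg \cite{BK} on sums of
fractions gives the exponent $(k-1)/2$, which is sharp if degenerate solutions are included.
For even $k$, the bounds of Konyagin and Korolev are also of the form $N^{k/2-O(1)}$.
Theorem~\ref{thm:D} lowers the coefficient of $k$ in the exponent from $1/2$ to $1/3$.

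\subsection{Finding a good order of the variables}
In a solution of \eqref{eq:k}, a prime power that divides one variable must divide another.
We record which variables share which prime powers in a weighted hypergraph on
$\{1,\dots,k\}$, with cut function $c$. The proof of Theorem~\ref{thm:D} then has three
steps.
\begin{enumerate}
\item If the solution is non-degenerate, every non-trivial cut has weight at least $1-o(1)$
(Lemma~\ref{lem:adm}). This follows from the product formula.
\item If the variables indexed by a set $A$ are known, a further variable $x_j$ has at most
about $1+N^{c(A\cup\{j\})-c(A)}$ possible values (Lemma~\ref{lem:step}).
\item The variables can be ordered so that the positive increments of $c$ add up to at most
$\theta_k+o(1)$ (Proposition~\ref{prop:order} and Corollary~\ref{cor:stable}).
\end{enumerate}

The ingredients have the following origins. At the primes, our hypergraph is the
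logarithmic form of the classical decomposition into relative greatest common divisors,
used in \cite{HB,BK}. The idea of recovering the denominators one after another from
congruences modulo their shared factors is in Bloom and Kuperberg \cite{BK}, and the second
step is a version of it that also uses the real place. The order in the third step is the
maximum adjacency order of Nagamochi and Ibaraki \cite{NI}, as extended by Queyranne
\cite{Que}. For graphs, the quantity that we minimize is half of the total imbalance
studied in \cite{BCGHW}. What is new is the use of non-degeneracy as a connectivity
condition, together with the analysis of the greedy order under that condition.

\subsection{Future work}
We do not prove \eqref{eq:conj} for $r\equiv1\pmod3$. The argument of
Section~\ref{sec:irr} would give it if one had $D_k(N)\ll N^{(k-2)/3+\eps}$ for all $k\ge5$
with $k\equiv2\pmod3$. The heuristics of \cite{BK} suggest that in fact
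$D_k(N)\ll N^{1+\eps}$.

Some progress on $k=5$ is unavoidable. A non-degenerate solution of
$1/x_1+1/x_2=1/y_1+1/y_2+1/y_3$ can be combined with the identity $1/(2h)+1/(2h)=1/h$, and
for all but $O(1)$ values of $h\le N/2$ the result is an irreducible solution with $r=4$.
Hence \eqref{eq:conj} for $r=4$ implies the bound $N^{1+\eps}$ for this five-term equation.
Our ordering result is optimal for $k=5$ (Example~\ref{ex:graphs}), so a further arithmetic
idea seems necessary. We also make no attempt at uniformity in $r$, whereas the estimates
of \cite{KK1,KK2} are explicit in this parameter.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and collects the facts that we need about
three and four terms.
\item Section~\ref{sec:hyper} is purely combinatorial and proves the ordering result.
\item Section~\ref{sec:nondeg} proves Theorem~\ref{thm:D}.
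\item Sections~\ref{sec:irr} and~\ref{sec:nontriv} deduce Theorems~\ref{thm:J}
and~\ref{thm:F}.
\item The appendix contains the proofs of the two lemmas of Section~\ref{sec:prelim}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[k]=\{1,\dots,k\}$ and $t_+=\max(t,0)$. Implied constants may depend on $k$, $r$
and $\eps$, and $N$ is a large integer. We use freely the fact that a positive integer $n$
has $O(n^\eps)$ divisors.

The places $v$ of $\mathbb Q$ are the primes and the real place $\infty$. We put
$|s|_p=p^{-\ord_p(s)}$ and $|s|_\infty=|s|$, so that $\prod_v|s|_v=1$ for every non-zero
rational number $s$.

\subsection{Three terms}
Let $E(N)$ be the number of solutions of $1/x=1/y+1/z$ in $[N]^3$. Sorting the solutions of
\eqref{eq:k} by signs gives $D_3(N)=6E(N)$.

\begin{lemma}\label{lem:three}
We have
\[
E(N)=\frac{6\log2}{\pi^2}\,N\log N+O(N).
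\]
Moreover, only $O(N^\eps)$ of these solutions take a prescribed value at a prescribed
coordinate.
\end{lemma}

\subsection{Four terms}
We need one published result.

\begin{theorem}[Heath-Brown \cite{HB}]\label{thm:HB}
For large $T$, the number of non-degenerate solutions of $1/x_1+\dots+1/x_4=0$ with
$\gcd(x_1,\dots,x_4)=1$ and $\max|x_i|\le T$ is $\asymp T(\log T)^6$.
\end{theorem}

Summing over the common divisor adds one logarithm. For the lower bound in the next lemma,
we also use the signs of the points constructed in \cite[Section~3]{HB}.

\begin{lemma}\label{lem:four}
We have $D_4(N)\ll N(\log N)^7$ and $J_2(N)\asymp N(\log N)^7$.
\end{lemma}

Lemmas~\ref{lem:three} and~\ref{lem:four} are proved in Appendix~\ref{app}. They contain the
cases $k=3$ and $k=4$ of Theorem~\ref{thm:D}.

\section{Greedy orderings of weighted hypergraphs}\label{sec:hyper}

Throughout this section, $V$ is a set with $k\ge5$ elements.

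\subsection{Cuts and the cost of an ordering}
A \emph{weighted hypergraph} is a function $w$ from the non-empty subsets of $V$ to
$[0,\infty)$. Its \emph{cut function} is
\[
c(A)=\sum_{S:\ S\cap A\ne\emptyset,\ S\setminus A\ne\emptyset}w(S),\qquad A\subseteq V.
\]
Thus $c(\emptyset)=c(V)=0$ and $c(A)=c(V\setminus A)$.

\begin{definition}
A weighted hypergraph is \emph{regular} if $\sum_{S\ni u}w(S)=1$ for every $u\in V$. It is
\emph{$\eta$-admissible} if it is regular and $c(A)\ge1-\eta$ for every non-empty proper
subset $A$ of $V$. When $\eta=0$, we simply call it \emph{admissible}.

Given an ordering $(u_1,\dots,u_k)$ of $V$, put $A_t=\{u_1,\dots,u_t\}$ and $A_0=\emptyset$.
The \emph{cost} of the ordering is
\[
\sum_{t=1}^k\big(c(A_t)-c(A_{t-1})\big)_+ .
\]
\end{definition}

In an admissible hypergraph, regularity forces $c(\{u\})=1$ for all $u$. The goal of this
section is the following statement.

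\begin{proposition}\label{prop:order}
Every admissible weighted hypergraph on $V$ has an ordering of cost at most $\theta_k$.
\end{proposition}

\begin{example}\label{ex:graphs}
The complete graph with weight $1/(k-1)$ on each edge is admissible and satisfies
$c(A_t)=t(k-t)/(k-1)$. All its orderings have cost $\lfloor k^2/4\rfloor/(k-1)$, so the
proposition is optimal for $k=5,6,7$.

A disjoint union of triangles with weight $1/2$ on each edge is regular, and all its
orderings have cost $k/3$. Hence the condition on cuts cannot be dropped.
\end{example}

\subsection{Links and the greedy ordering}
For disjoint subsets $A$ and $R$ of $V$, define their \emph{link} $\ell(A,R)$ by
\begin{equation}\label{eq:link}
c(A\cup R)=c(A)+c(R)-2\ell(A,R).
\end{equation}
For a graph, this is the total weight of the edges between $A$ and $R$. We omit the braces
around singletons.

\begin{lemma}\label{lem:link}
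For pairwise disjoint subsets $A$, $R$, $R'$ of $V$, we have
\begin{enumerate}
\item $0\le\ell(A,R)=\ell(R,A)\le c(R)$;
\item $\ell(A,R\cup R')\le\ell(A,R)+\ell(A,R')$;
\item $\ell(A,V\setminus A)=c(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing the coefficients of $w(S)$ in \eqref{eq:link} gives
\[
2\ell(A,R)=\sum_{S\text{ meets }A\text{ and }R}w(S)\big(1+\mathbf 1_{S\subseteq A\cup R}\big).
\]
This implies (1) and (3). For (2), take a set $S$ that meets $A$ and $R\cup R'$. If it meets
only one of $R$ and $R'$, it contributes equally to the two sides. If it meets both, it
contributes at most $w(S)$ on the left and at least $w(S)$ on the right.
\end{proof}

From now on, $w$ is admissible. Let $\om$ be the largest value of $\ell(u,u')$ over distinct
$u,u'\in V$. We have $2-2\ell(u,u')=c(\{u,u'\})\ge1$, and also
$1=\ell(u,V\setminus\{u\})\le(k-1)\om$. Therefore
\begin{equation}\label{eq:omega}
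\frac1{k-1}\le\om\le\frac12 .
\end{equation}

We now build the \emph{greedy ordering}. Choose $u_1$ in a pair whose link is $\om$. For
$t\ge2$, choose $u_t\notin A_{t-1}$ so that $\ell(A_{t-1},u_t)$ is as large as possible. Set
\[
\beta_t=\ell(A_{t-1},u_t),\qquad\text{so that}\qquad c(A_t)-c(A_{t-1})=1-2\beta_t .
\]
Then $\beta_1=0$, $\beta_2=\om$ and $\beta_k=1$, and the cost is $\sum_t(1-2\beta_t)_+$.

\begin{lemma}\label{lem:greedy}
The greedy ordering has the following properties.
\begin{enumerate}
\item For $1\le t<k$, we have $\beta_{t+1}\le\beta_t+\om$.
\item If $R$ is disjoint from $A_{t-1}$, then $\ell(A_{t-1},R)\le|R|\,\beta_t$.
\item Every $R\subseteq V$ satisfies $c(R)\ge|R|-|R|(|R|-1)\om$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the greedy choice, $\ell(A_{t-1},u)\le\beta_t$ for every $u\notin A_{t-1}$; for $t=1$,
both sides vanish. Together with Lemma~\ref{lem:link}, this gives (2) and
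\[
\beta_{t+1}\le\ell(A_{t-1},u_{t+1})+\ell(u_t,u_{t+1})\le\beta_t+\om .
\]
For (3), build $R$ one element at a time. By \eqref{eq:link} and Lemma~\ref{lem:link}, the
$i$-th element adds at least $1-2(i-1)\om$ to the cut.
\end{proof}

\subsection{Runs and their gains}
For a segment $R=\{u_s,\dots,u_t\}$ of the greedy ordering, define its \emph{gain} by
\begin{equation}\label{eq:gain}
G(R)=|R|-3\sum_{i=s}^t(1-2\beta_i)_++2\big(c(A_t)-c(A_{s-1})\big).
\end{equation}
The gain is additive when consecutive segments are joined. Since $c(V)=c(\emptyset)=0$, the
cost of the greedy ordering equals
\begin{equation}\label{eq:cost}
\frac{k-G(V)}3 .
\end{equation}
By \eqref{eq:link} and Lemma~\ref{lem:greedy}(2), we also have
\begin{equation}\label{eq:incr}
c(A_t)-c(A_{s-1})=c(R)-2\ell(A_{s-1},R)\ge c(R)-2|R|\,\beta_s .
\end{equation}

Call $u_t$ \emph{costly} if $\beta_t<1/2$. The vertex $u_1$ is costly and $u_k$ is not. We
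cut the ordering just before each costly vertex and call the resulting segments
\emph{runs}. Thus the first vertex of a run is its only costly vertex. If that vertex is
$u_s$, we call $\beta_s$ the \emph{level} of the run.

\begin{lemma}\label{lem:run}
Let $R\ne V$ be a run of size $\rho$ and level $\beta$. Then
\begin{equation}\label{eq:run}
G(R)\ge\rho-3+6\beta+2c(R)-4\rho\beta .
\end{equation}
Moreover, $G(R)=2\beta$ if $\rho=1$, and $G(R)\ge1-2\beta$ if $\rho=2$ or $\rho\ge4$. In all
cases, $G(R)\ge0$.
\end{lemma}

\begin{proof}
The sum in \eqref{eq:gain} equals $1-2\beta$, so \eqref{eq:run} follows from
\eqref{eq:incr}. If $\rho=1$, then $G(R)=1-3(1-2\beta)+2(1-2\beta)=2\beta$. If $\rho=2$,
then \eqref{eq:run} and $c(R)\ge1$ give $G(R)\ge1-2\beta$.

For $\rho\ge3$, let $u_s$ be the first vertex of $R$. Lemma~\ref{lem:link}(1) and
Lemma~\ref{lem:greedy}(2) give
\[
c(R)-2\ell(A_{s-1},R)\ge-\ell(A_{s-1},R)\ge-\rho\beta .
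\]
Hence $G(R)\ge\rho-3+6\beta-2\rho\beta=(\rho-3)(1-2\beta)$, which proves the remaining
claims.
\end{proof}

Together with \eqref{eq:cost}, this lemma already bounds the cost by $k/3$. To do better, we
examine the beginning of the ordering.

\subsection{Proof of Proposition~\ref{prop:order}}
If $V$ is a single run, the greedy ordering has cost $1$ and we are done. We may therefore
assume that Lemma~\ref{lem:run} applies to every run.

Let $R$ be the first run of size $\rho\ge2$; it exists because $u_k$ is not costly. Let
$u_j$ be its first vertex and $\beta=\beta_j$ its level. Since $u_{j+1}$ is not costly,
Lemma~\ref{lem:greedy}(1) gives
\begin{equation}\label{eq:half}
\beta+\om\ge\tfrac12 .
\end{equation}
Put $U=A_{j-1}\cup R$. The runs before $R$ are singletons, so
\begin{equation}\label{eq:GU}
G(U)=2(\beta_1+\dots+\beta_{j-1})+G(R).
\end{equation}
All later runs have non-negative gain. By \eqref{eq:cost}, the inequality $G(U)\ge1$
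therefore implies that the cost is at most $(k-1)/3\le\theta_k$. We prove this inequality
in all cases but one, and in that case we bound the cost directly.

\smallskip\noindent\emph{Case 1: $j=1$.}
Here $\beta=0$, and \eqref{eq:run} gives $G(U)\ge\rho-1\ge1$.

\smallskip\noindent\emph{Case 2: $j\in\{2,3\}$.}
Let $C=\sum_{t\le j}(1-2\beta_t)$. If $j=2$, then $\beta=\om$. Using \eqref{eq:half}, we get
\[
C=2-2\om\le\tfrac32\quad\text{if }j=2,\qquad\qquad C=3-2(\om+\beta)\le2\quad\text{if }j=3.
\]

Suppose first that $U=V$, so that the cost is $C$. The bounds above give $C\le\theta_k$
unless $j=3$ and $k\in\{5,6\}$. In that situation,
\[
2-2\om=c(A_2)=\ell(A_2,V\setminus A_2)\le(k-2)\beta .
\]
By \eqref{eq:omega}, it follows that
\[
\om+\beta\ge\frac{2+(k-4)\om}{k-2}\ge\frac3{k-1}.
\]
Hence $C\le3-6/(k-1)$, which equals $\theta_k$ for $k=5$ and $k=6$.

Suppose now that $U\ne V$. Then $c(U)\ge1$, and \eqref{eq:gain} gives
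\begin{equation}\label{eq:GU2}
G(U)\ge(j-1+\rho)-3C+2 .
\end{equation}
If $\rho\ge3$, the right-hand side is at least $3/2$ for $j=2$ and at least $1$ for $j=3$.
If $\rho=2$, then $c(R)\ge2-2\om$ by Lemma~\ref{lem:greedy}(3), and \eqref{eq:run} gives
$G(R)\ge3-2\beta-4\om$. For $j=3$, we deduce from \eqref{eq:GU} that
\[
G(U)\ge3-2\beta-2\om\ge1 .
\]
For $j=2$, we deduce that $G(U)\ge3-6\om$, while \eqref{eq:GU2} reads $G(U)\ge6\om-1$. The
average of these two bounds is $1$.

\smallskip\noindent\emph{Case 3: $j\ge4$.}
Put $\beta'=\beta_{j-1}$. Since $j-1>2$, equation \eqref{eq:GU} gives
\begin{equation}\label{eq:GU3}
G(U)\ge2\om+2\beta'+G(R).
\end{equation}
We have $\om+\beta'\ge\beta$ by Lemma~\ref{lem:greedy}(1). If $\rho\ne3$, then
Lemma~\ref{lem:run} yields $G(U)\ge2\beta+(1-2\beta)=1$.

It remains to treat $\rho=3$. Put $\sigma=2\om+\beta$. By \eqref{eq:run} and
Lemma~\ref{lem:greedy}(3),
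\[
G(R)\ge2(3-6\om)-6\beta=6(1-\sigma).
\]
Since also $G(R)\ge0$, inequality \eqref{eq:GU3} becomes
\begin{equation}\label{eq:first}
G(U)\ge2\om+2\beta'+6(1-\sigma)_+ .
\end{equation}
Next consider the segment $R'=\{u_{j-1}\}\cup R$. It has four elements and does not contain
$u_1$, so $c(R')\ge1$. Equations \eqref{eq:gain} and \eqref{eq:incr} give
\[
G(R')\ge4-3(1-2\beta')-3(1-2\beta)+2(1-8\beta')=6\beta-10\beta' .
\]
The runs before $R'$ include $\{u_2\}$, whose gain is $2\om$. Thus
\begin{equation}\label{eq:second}
G(U)\ge2\om+6\beta-10\beta' .
\end{equation}
Add five times \eqref{eq:first} to \eqref{eq:second} and divide by $6$. The terms in
$\beta'$ cancel, and we obtain
\[
G(U)\ge\sigma+5(1-\sigma)_+\ge1 .
\]
This completes the proof. \qed

\medskip
The hypergraphs of the next section are only approximately admissible, so we record a stable
form of the proposition.

\begin{corollary}\label{cor:stable}
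For each $\eps>0$, there is $\eta=\eta(k,\eps)>0$ such that every $\eta$-admissible weighted
hypergraph on $V$ has an ordering of cost at most $\theta_k+\eps$.
\end{corollary}

\begin{proof}
The regular hypergraphs on $V$ form a compact set, on which the cuts and the minimal cost
are continuous functions. If the statement failed for a sequence of values of $\eta$ tending
to $0$, a limit point of the counterexamples would be admissible and would have minimal cost
at least $\theta_k+\eps$. This contradicts Proposition~\ref{prop:order}.
\end{proof}

\section{Non-degenerate solutions}\label{sec:nondeg}

In this section, $k\ge5$ and $V=[k]$.

\subsection{The hypergraph of a solution}
Let $x=(x_1,\dots,x_k)$ be a solution of \eqref{eq:k}. For each $i\in V$, put
\[
\la_p(i)=\frac{\ord_p(x_i)\log p}{\log N}\quad(p\text{ prime}),\qquad\qquad
\la_\infty(i)=1-\frac{\log|x_i|}{\log N}.
\]
These numbers are non-negative, and $\sum_v\la_v(i)=1$. For $A\subseteq V$, write
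$\la_v(A)=\max_{i\in A}\la_v(i)$, with $\la_v(\emptyset)=0$.

For a non-empty $S\subseteq V$, define
\[
w_x(S)=\sum_v\operatorname{meas}\Big\{\xi>0:\ \{i\in V:\la_v(i)\ge\xi\}=S\Big\},
\]
where $\operatorname{meas}$ is Lebesgue measure. The set $\{i:\la_v(i)\ge\xi\}$ meets $A$
exactly when $\xi\le\la_v(A)$. Hence, for all subsets $A$ and $B$ of $V$,
\begin{equation}\label{eq:meet}
\sum_{S\text{ meets }A\text{ and }B}w_x(S)=\sum_v\min\big(\la_v(A),\la_v(B)\big).
\end{equation}
Taking $A=B=\{i\}$ shows that $w_x$ is regular. Taking $B=V\setminus A$ gives a formula for
its cut function, which we denote by $c_x$.

\begin{lemma}\label{lem:adm}
If $x$ is non-degenerate, then $w_x$ is $\eta$-admissible with $\eta=\log k/\log N$.
\end{lemma}

\begin{proof}
Let $A$ be a non-empty proper subset of $V$ and let $B$ be its complement. The rational
number
\[
s=\sum_{i\in A}\frac1{x_i}=-\sum_{i\in B}\frac1{x_i}
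\]
is non-zero. We have $|1/x_i|_p=N^{\la_p(i)}$ and $|1/x_i|_\infty=N^{\la_\infty(i)-1}$. Using
both expressions for $s$, we find that
\[
|s|_p\le N^{\min(\la_p(A),\la_p(B))},\qquad
|s|_\infty\le k\,N^{\min(\la_\infty(A),\la_\infty(B))-1}.
\]
The product formula and \eqref{eq:meet} now give $1\le kN^{c_x(A)-1}$.
\end{proof}

\subsection{Revealing one variable}
The next lemma turns an increment of the cut function into a number of choices. It does not
require non-degeneracy.

\begin{lemma}\label{lem:step}
Let $A\subset V$, $j\in V\setminus A$ and $\mu\ge0$, and fix the values $x_i$ for $i\in A$.
Consider the solutions $x$ of \eqref{eq:k} that take these values and satisfy
\[
c_x(A\cup\{j\})-c_x(A)\le\mu .
\]
Among these solutions, $x_j$ takes $O(N^{\mu+\eps})$ different values. The implied constant
depends only on $k$ and $\eps$.
\end{lemma}

\begin{proof}
Let $B=V\setminus(A\cup\{j\})$, and let $s=\sum_{i\in A}1/x_i$, which is fixed. Every
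solution satisfies
\begin{equation}\label{eq:rest}
\frac1{x_j}+s=-\sum_{i\in B}\frac1{x_i}.
\end{equation}
To a solution, we attach the positive integers
\[
g=\gcd\big(x_j,\lcm_{i\in A}x_i\big),\qquad
d=\frac{|x_j|}{\gcd\big(x_j,\lcm_{i\in B}x_i\big)},\qquad
y=\min_{i\in B}|x_i| .
\]
An empty least common multiple is $1$, and $y=N$ if $B$ is empty.

\smallskip\noindent\emph{Step 1: splitting into classes.}
Let $p$ be a prime dividing $d$. Then $\ord_p(x_j)>\ord_p(x_i)$ for all $i\in B$. Since
$1/x_j$ is minus the sum of the other reciprocals, some $i\ne j$ satisfies
$\ord_p(x_i)\ge\ord_p(x_j)$, and this $i$ must lie in $A$. It follows that
\begin{equation}\label{eq:vals}
\ord_p(x_j)=\ord_p(g),\qquad \ord_p\big(\lcm_{i\in B}x_i\big)=\ord_p(g)-\ord_p(d)
\qquad(p\mid d).
\end{equation}
In particular, $d$ divides $g$. Both therefore divide the fixed integer $\prod_{i\in A}x_i$,
whose absolute value is at most $N^k$.

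We sort the solutions according to $g$, $d$, and the powers of two $X$ and $Y$ for which
$X\le|x_j|<2X$ and $Y\le y<2Y$. There are $O(N^\eps)$ classes. It suffices to show that
$x_j$ takes at most $1+16kN^\mu$ values in each class.

\smallskip\noindent\emph{Step 2: using the increment.}
A set $S$ that does not contain $j$ contributes equally to $c_x(A\cup\{j\})$ and to
$c_x(A)$. A set that contains $j$ is counted in the former if it meets $B$, and in the latter
if it meets $A$. By \eqref{eq:meet},
\[
c_x(A\cup\{j\})-c_x(A)=\sum_v\Big[\min\big(\la_v(j),\la_v(B)\big)
-\min\big(\la_v(j),\la_v(A)\big)\Big].
\]
Raise $N$ to this power. The primes contribute the factor $|x_j|/(dg)$. At the real place,
\[
N^{\min(\la_\infty(j),\la_\infty(B))}=\frac N{\max(|x_j|,y)},\qquad
N^{\min(\la_\infty(j),\la_\infty(A))}\le\frac N{|x_j|}.
\]
Thus, in a non-empty class,
\begin{equation}\label{eq:mu}
N^\mu\ge\frac{x_j^2}{gd\,\max(|x_j|,y)}\ge\frac{X^2}{2gd\,\max(X,Y)}.
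\end{equation}

\smallskip\noindent\emph{Step 3: comparing two solutions.}
Let $x$ and $x'$ lie in the same class. We claim that
\begin{equation}\label{eq:cong}
x_j\equiv x_j'\pmod{gd}.
\end{equation}
Both numbers are multiples of $g$, so only the primes $p\mid d$ need attention. For such a
prime, \eqref{eq:rest} and \eqref{eq:vals} show that $1/x_j+s$ and $1/x_j'+s$ both have
valuation at least $\ord_p(d)-\ord_p(g)$. Hence
\[
\ord_p(x_j-x_j')=2\ord_p(g)+\ord_p\Big(\frac1{x_j}-\frac1{x_j'}\Big)\ge\ord_p(g)+\ord_p(d),
\]
which proves \eqref{eq:cong}.

At the real place, \eqref{eq:rest} gives $|1/x_j-1/x_j'|\le2k/Y$, and so
$|x_j-x_j'|\le8kX^2/Y$. We also have $|x_j-x_j'|\le4X$. By \eqref{eq:mu},
\[
|x_j-x_j'|\le\frac{8kX^2}{\max(X,Y)}\le16k\,gd\,N^\mu .
\]
Together with \eqref{eq:cong}, this leaves at most $1+16kN^\mu$ values for $x_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
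The cases $k\le4$ were covered in Section~\ref{sec:prelim}, so let $k\ge5$ and fix $\eps>0$.
By Lemma~\ref{lem:adm} and Corollary~\ref{cor:stable}, if $N$ is large, every non-degenerate
solution $x$ has an ordering $(u_1,\dots,u_k)$ whose cost for $w_x$ is at most
$\theta_k+\eps$. Choose one such ordering for each $x$. Let $\mu_t$ be the least
non-negative integer multiple of $\eps$ with
\[
c_x(A_t)-c_x(A_{t-1})\le\mu_t .
\]
Then $\mu_1+\dots+\mu_k\le\theta_k+(k+1)\eps$.

The ordering and the vector $(\mu_1,\dots,\mu_k)$ take $O(1)$ values, so we may fix them. We
then choose $x_{u_1},x_{u_2},\dots,x_{u_k}$ in turn. By Lemma~\ref{lem:step}, there are
$O(N^{\mu_t+\eps})$ possibilities at step $t$, whatever the earlier choices. Therefore
\[
D_k(N)\ll N^{\theta_k+(2k+1)\eps},
\]
and the theorem follows because $\eps$ is arbitrary. \qed

\begin{remark}
The same bound holds for the non-degenerate solutions of $a_1/x_1+\dots+a_k/x_k=0$, where
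the $a_i$ are fixed non-zero integers and the implied constant may depend on them. Indeed,
with $a=a_1\cdots a_k$, the integers $(a/a_i)x_i$ form a solution counted by $D_k(|a|N)$.
\end{remark}

\section{Irreducible solutions}\label{sec:irr}

This section proves Theorem~\ref{thm:J}.

\subsection{The lower bound}
Write $r=3m+2n$ with $m\ge0$ and $n\in\{0,1,2\}$. Then $q=2m+n$ equals $\lfloor2r/3\rfloor$.
Consider the identities
\[
\frac1h=\frac1{2h}+\frac1{2h},\qquad\frac1{2h}+\frac1{2h}=\frac1h,\qquad
\frac1{2h}+\frac1{12h}=\frac1{3h}+\frac1{4h}.
\]
Add $m$ copies of the first, $m$ copies of the second and $n$ copies of the third, with
separate parameters $h_1,\dots,h_q\le N/12$. This produces $\gg N^q$ distinct solutions of
\eqref{eq:sym}. Such a solution is irreducible unless the ratio of two of the parameters
lies in a fixed finite set, which happens in $O(N^{q-1})$ cases. Hence $J_r(N)\gg N^q$.

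\subsection{The upper bound}
An irreducible solution gives a vector $z=(x_1,\dots,x_r,-y_1,\dots,-y_r)$ whose reciprocals
sum to zero. Repeatedly remove a minimal non-empty set of indices whose reciprocals sum to
zero. This gives a partition of $[2r]$ into blocks, on each of which $z$ is a non-degenerate
solution of \eqref{eq:k}. By irreducibility, every block has at least three elements.

Put $\delta_k=k/3-\theta_k$, so that
\[
\delta_3=0,\qquad\delta_4=\tfrac13,\qquad\delta_5=\tfrac16,\qquad\delta_6=\tfrac15,\qquad
\delta_k=\tfrac13\quad(k\ge7).
\]
By Theorem~\ref{thm:D}, a partition with blocks of sizes $k_1,\dots,k_b$ accounts for
\begin{equation}\label{eq:part}
O\big(N^{2r/3-\Delta+\eps}\big)\text{ solutions},\qquad\text{where }\Delta=\delta_{k_1}+\dots+\delta_{k_b}.
\end{equation}
If at least two blocks have size different from $3$, then $\Delta\ge1/3$. If exactly one
does, its size is congruent to $2r$ modulo $3$. Thus every partition other than a partition
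into triples satisfies
\begin{equation}\label{eq:Delta}
\Delta\ge\begin{cases}1/5&\text{if }r\equiv0\pmod3,\\
1/6&\text{if }r\equiv1\pmod3,\\
1/3&\text{if }r\equiv2\pmod3.\end{cases}
\end{equation}
Partitions into triples exist only when $3\mid r$, and they have $\Delta=0$. Finally,
$2r/3-\lfloor2r/3\rfloor$ equals $2/3$ when $r\equiv1$ and $1/3$ when $r\equiv2\pmod 3$.
Summing \eqref{eq:part} over the $O(1)$ partitions gives the upper bounds in parts (1)
and (3) of the theorem.

\subsection{The asymptotic formula}
Let $r=3m$. By \eqref{eq:part} and \eqref{eq:Delta}, all but $O(N^{2m-1/5+\eps})$ irreducible
solutions come from partitions into triples.

Each triple contains one variable from one side of \eqref{eq:sym} and two from the other
side. Since the two sides have equally many variables, there are $m$ triples of each kind.
To form such a partition, we split each side into $m$ singletons and $m$ pairs, and then
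match the singletons of each side with the pairs of the other. The number of these
partitions is therefore
\[
K_m=\Big(\frac{(3m)!}{m!\,m!\,2^m}\Big)^2(m!)^2=\Big(\frac{(3m)!}{2^m\,m!}\Big)^2 .
\]
For such a partition $P$, let $\mathcal T_P$ be the set of solutions of \eqref{eq:sym} for
which the reciprocals of $z$ sum to zero on each block. Then $|\mathcal T_P|=E(N)^{2m}$.

We shall use the following observation. Suppose that we impose a condition that determines
one coordinate in a block of $P$ from the coordinates outside that block. By
Lemma~\ref{lem:three}, only $O(N^{2m-1+\eps})$ elements of $\mathcal T_P$ satisfy it. We apply
this twice.
\begin{itemize}
\item An element of $\mathcal T_P$ that is not irreducible satisfies an equality $x_i=y_j$.
The two variables lie in different blocks, because $1/x=1/y+1/z$ forces $x<y$ and $x<z$.
So the observation applies.
\item If $P'\ne P$, choose a block $Q'$ of $P'$ that is not a block of $P$. As $Q'$ has three
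elements, some block $Q$ of $P$ meets it in exactly one index. On
$\mathcal T_P\cap\mathcal T_{P'}$, the relation on $Q'$ determines the coordinate at this index
from coordinates outside $Q$. So the observation applies again.
\end{itemize}
We conclude that
\[
J_{3m}(N)=K_m\,E(N)^{2m}+O\big(N^{2m-1/5+\eps}\big).
\]
Part (2) of Theorem~\ref{thm:J} now follows from Lemma~\ref{lem:three}. \qed

\section{Non-trivial solutions}\label{sec:nontriv}

We finally prove Theorem~\ref{thm:F}. Given a solution of \eqref{eq:sym}, cancel equal terms
from the two sides for as long as possible. The number $s$ of terms left on each side is
$r$ minus the size of the intersection of the multisets $\{x_i\}$ and $\{y_j\}$. We have $s=0$
for trivial solutions, and $s=1$ is impossible.

A solution with a given value $s\ge2$ is described by the following data:
\begin{itemize}
\item the two sets of $s$ positions that remain, and an irreducible solution on them;
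\item a bijection between the other $r-s$ positions on the two sides;
\item the $r-s$ values that cancel.
\end{itemize}
Conversely, any such data describe a solution with this value of $s$. The number of
descriptions is
\begin{equation}\label{eq:desc}
\binom rs^2(r-s)!\;N^{r-s}J_s(N).
\end{equation}

By Theorem~\ref{thm:J}, we have $J_3(N)\ll N^2(\log N)^2$, and $J_s(N)\ll N^{2s/3+\eps}$ for
all $s$. Hence \eqref{eq:desc} is $O(N^{r-1}(\log N)^2)$ for $s=3$, and it is
$O(N^{r-4/3+\eps})$ for $s\ge4$.

Now let $s=2$. If the cancelled values are distinct from each other and from the four
remaining values, then the description is determined by the solution. The other descriptions
number $O(N^{r-3}J_2(N))$, which is $O(N^{r-1})$ by Lemma~\ref{lem:four}. Since
$\binom r2^2(r-2)!=r(r-1)\,r!/4$, we obtain
\[
F_r(N)=\frac{r(r-1)\,r!}4\,N^{r-2}J_2(N)+O\big(N^{r-1}(\log N)^2\big).
\]
The second assertion of the theorem follows from Lemma~\ref{lem:four} and from
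$I_r(N)=r!N^r+F_r(N)+O(N^{r-1})$. \qed

\appendix
\section{Counts with three and four terms}\label{app}

\subsection{Proof of Lemma~\ref{lem:three}}
Let $1/x=1/y+1/z$, and write $y=ea$ and $z=eb$ with $\gcd(a,b)=1$. Then $x=eab/(a+b)$, and
$a+b$ is coprime to $ab$, so $a+b$ divides $e$. The solutions are therefore given, each
exactly once, by
\[
(x,y,z)=\big(hab,\ ha(a+b),\ hb(a+b)\big),\qquad a,b,h\ge1,\quad\gcd(a,b)=1 .
\]
The largest coordinate is $h\max(a,b)(a+b)$, so only pairs with $\max(a,b)\le\sqrt N$
contribute. Using the symmetry between $a$ and $b$ and putting $n=a+b$, we get
\[
E(N)=2N\sum_{b\le\sqrt N}\frac1b\sum_{\substack{b<n\le2b\\ \gcd(n,b)=1}}\frac1n+O(N).
\]
By M\"obius inversion, the inner sum is $(\varphi(b)/b)\log2+O(\tau(b)/b)$, where $\varphi$ is
Euler's function and $\tau$ counts divisors. The first claim follows from the estimate
\[
\sum_{b\le\sqrt N}\frac{\varphi(b)}{b^2}=\frac3{\pi^2}\log N+O(1).
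\]

For the second claim, the equation $1/x_1+1/x_2+1/x_3=0$ is equivalent to
$(x_1+x_3)(x_2+x_3)=x_3^2$. Once $x_3$ is given, the other two variables are determined by a
divisor of $x_3^2$, of either sign. \qed

\subsection{Proof of Lemma~\ref{lem:four}}
Call a solution \emph{primitive} if its coordinates have greatest common divisor $1$. Every
non-degenerate solution is uniquely a positive multiple of a primitive one, so
Theorem~\ref{thm:HB} gives
\[
D_4(N)\ll\sum_{h\le N}\frac Nh(\log N)^6\ll N(\log N)^7 .
\]
The solutions counted by $J_2(N)$ correspond to the non-degenerate solutions with signs
$(+,+,-,-)$. In particular, $J_2(N)\le D_4(N)$.

For the lower bound, we check that the $\gg T(\log T)^6$ primitive solutions constructed in
\cite[Section~3]{HB} all have two positive and two negative coordinates. We use the notation
of that paper, with $T$ in place of its height bound $B$. By its equations (2.13), (3.1),
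(3.3)--(3.5) and (3.14), each of these solutions satisfies
\[
\frac1{x_i}=\frac{A_iy_i}{P\,y_1y_2y_3y_4},\qquad Y_i<|y_i|\le2Y_i,\qquad
Y_i=\Big\lfloor\frac{(TP)^{1/3}}{2A_i}\Big\rfloor,
\]
where $A_i$ and $P$ are positive integers with $A_i\le P\le T^{1/84}$. Put
$Z=(TP)^{1/3}/2$. Then $Z-P<|A_iy_i|\le2Z$ for all $i$, so for large $T$ the ratio of any two
of the numbers $|1/x_i|$ is less than $3$. None of them can then be the sum of the other
three, and the solution has two coordinates of each sign.

By symmetry, the number of primitive non-degenerate solutions with signs $(+,+,-,-)$ and
$\max|x_i|\le T$ is therefore $\gg T(\log T)^6$. Taking multiples of these, we obtain
\[
J_2(N)\gg\sum_{h\le\sqrt N}\frac Nh(\log N)^6\gg N(\log N)^7 .
\]
This completes the proof. \qed

\end{document}
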